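\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hg}{{\mathcal H}_g}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\cro}{cr}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Singularities of systolically extremal surfaces]
{Systolically extremal nonpositively curved surfaces have $O(g^3)$ singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C23; Secondary 53C20, 05C10.}

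\keywords{systole, extremal metrics, nonpositive curvature, conical
singularities, crossing number}

\begin{abstract}
Katz and Sabourau proved that each local infimum of the systolic area
among nonpositively curved surfaces of genus~$g$ is realized by a
piecewise flat metric with $O(g^4\log^2 g)$ conical singularities.  A
later theorem of Aougab and Gaster on curve systems removes the
logarithms.  We lower the exponent, showing that every local minimum
is piecewise flat with $O(g^3)$ conical singularities.  The proof has
two parts.  By combining kite excision with a move that inflates the
singularities, we show that the flat systolic bands alone separate the
singularities from one another.  We then show that, on any Riemannian
surface of genus~$g$, a family of pairwise nonhomotopic systolic loops
has $O(g^3)$ crossings.  We also prove that the number of
singularities of a global minimum grows at least linearly in~$g$, and
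that the systolic region of a local minimum has connected interior,
which answers a question of Katz and Sabourau.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let~$M$ be a closed orientable surface of genus~$g\geq2$ with a
Riemannian metric.  Its shortest noncontractible loops are called
\emph{systolic loops}, and their length is the
\emph{systole}~$\sys(M)$.  Gromov~\cite{Gr83} considered the existence
and the regularity of the metrics which have the least area for a
given systole.  The problem becomes more rigid when the competing
metrics are required to be nonpositively curved.  Katz and Sabourau
solved it in that setting in genus two~\cite{KS06}, where the optimal
surface is flat away from sixteen conical singularities.  They later
showed that in every genus the optimum is achieved by a piecewise flat
metric~\cite{KS}.  This article is about the number of singularities
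of such metrics.

\subsection{Statement of the problem}

We use the framework of~\cite{KS}.  The \emph{systolic area} of~$M$ is
\[
\sigma(M)=\frac{\area(M)}{\sys(M)^2}.
\]
Metrics may have finitely many \emph{conical singularities}.  Near
such a point the metric has the form $e^{2u(z)}|z|^{2\beta}|dz|^2$,
with~$u$ continuous, and smooth for~$z\neq0$.  The \emph{total angle}
at the singularity is~$2\pi(\beta+1)$.  The metric is \emph{piecewise
flat} if its curvature vanishes outside the singularities.  We
write~$N(M)$ for the number of conical singularities of~$M$.

\begin{definition}
Let~$\Hg$ be the space of such metrics in genus~$g$ whose Gaussian
curvature is nonpositive and whose singularities all have total angle
greater than~$2\pi$.  We give it either the Lipschitz or the
Gromov--Hausdorff topology.  If an open
set~$\mathcal U\subseteq\Hg$ satisfies
\[
\inf_{\mathcal U}\sigma<\inf_{\partial\mathcal U}\sigma,
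\]
then the number $\mu=\inf_{\mathcal U}\sigma$ is a \emph{local
infimum}.  It is \emph{attained} by~$M$ if $M\in\mathcal U$ and
$\sigma(M)=\mu$.  The global infimum corresponds
to~$\mathcal U=\Hg$.
\end{definition}

\begin{theorem}[Katz--Sabourau {\cite{KS}}]
\label{theo:KS}
Each local infimum of~$\sigma$ on~$\Hg$ is attained by a piecewise
flat surface~$M$ with $N(M)\leq2^{25}g^4\log^2g$.
\end{theorem}

Let~$Q(g)$ be the largest number of pairwise nonhomotopic essential
simple loops in genus~$g$ any two of which meet at most once.  The
argument of~\cite{KS} gives $N(M)=O((g^2+Q(g))^2)$, and the logarithms
come from Greene's estimate $Q(g)=O(g^2\log g)$; see~\cite{Gre}.
Aougab and Gaster~\cite{AG} have since proved that $Q(g)=O(g^2)$.
This yields $N(M)=O(g^4)$, which is the best earlier bound known to
us.  Since~$Q(g)$ is at least quadratic~\cite{MRT}, no estimate
on~$Q(g)$ can lower the exponent~$4$.

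\subsection{Main results}

Our results apply to the following class of metrics.

\begin{definition}
A surface~$M\in\Hg$ is a \emph{local minimum} if
$\sigma(M')\geq\sigma(M)$ for all~$M'\in\Hg$ sufficiently close to~$M$
in the Lipschitz distance.
\end{definition}

A metric attaining a local infimum, for either topology, is a local
minimum.

\begin{theorem}
\label{theo:main}
There is an absolute constant~$C$ such that, for every~$g\geq2$, every
local minimum~$M$ of the systolic area on~$\Hg$ is piecewise flat and
satisfies
\[
N(M)\leq C\,g^3.
\]
Thus every local infimum is attained, and all the metrics attaining it
are piecewise flat with at most~$C\,g^3$ conical singularities.
\end{theorem}

Theorem~\ref{theo:KS} is used only for the assertion that local infima
are attained.  The exponent~$3$ comes from the next result, which
involves neither curvature nor extremality.  For a finite
family~$\Gamma$ of loops, let~$\cro(\Gamma)$ be the number of
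unordered pairs of distinct loops of~$\Gamma$ which meet.

\begin{theorem}
\label{theo:cross}
There is an absolute constant~$C$ such that every family~$\Gamma$ of
pairwise nonhomotopic systolic loops of a smooth closed orientable
Riemannian surface of genus~$g\geq2$ satisfies
$\cro(\Gamma)\leq C\,g^3$.
\end{theorem}

\begin{remark}
For hyperbolic metrics, Theorem~\ref{theo:cross} follows from the work
of Parlier~\cite{Pa}; see also~\cite[\S1]{AGM}.  If the systole~$\ell$
is not small, there are $O(ge^{\ell/2}/\ell)$ systolic loops, each
meeting $O(\ell e^{\ell/2})$ others, and $e^{\ell/2}=O(g)$.  Those
estimates depend on hyperbolic trigonometry.  For general metrics,
the theorem of~\cite{AG} gives~$O(g^4)$.
\end{remark}

In the opposite direction, we have the following bound.

\begin{theorem}
\label{theo:lower}
There is an absolute constant~$c>0$ such that every surface~$M$
attaining the global infimum of the systolic area on~$\Hg$ satisfies
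$N(M)\geq c\,g$.
\end{theorem}

The \emph{systolic region} of~$M$ is the union of its systolic loops.
Katz and Sabourau proved that it is connected for locally extremal
surfaces, and asked in \cite[\S1.3]{KS} whether its interior is
connected too.  The proof of Theorem~\ref{theo:main} shows that it is.

\begin{corollary}
\label{coro:interior}
The systolic region of a local minimum of~$\sigma$ on~$\Hg$ has
connected interior.
\end{corollary}

\subsection{Some open problems}

We do not determine the exact order of growth of~$N(M)$.
\begin{enumerate}
\item
For global minima we obtain $c\,g\leq N(M)\leq C\,g^3$.  Is the growth
linear?  Are there local minima with~$N(M)/g$ arbitrarily large?
\item
Is the exponent in Theorem~\ref{theo:cross} optimal?  By
inequality~\eqref{eq:turan} below, a bound~$O(g^{3-\delta})$ with
small~$\delta>0$ would imply that hyperbolic surfaces
have~$O(g^{2-\delta/2})$ systolic loops.  As far as we know, such a
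power saving over Parlier's bound is available only under additional
hypotheses; see~\cite{AGM}.
\end{enumerate}

\section{Strategy}

\subsection{Discarding the singular loops}

The bound of~\cite{KS} comes from counting the faces, edges and
vertices of the decomposition of~$M$ by all its systolic loops.  Loops
through the singularities are hard to count efficiently, since they
can branch, overlap and meet twice.  We first show that they can be
ignored.

Suppose that two singularities are joined by a geodesic arc which no
flat band of systolic loops crosses.  Excising a kite of width
about~$w$ along the arc, as in~\cite{KS}, saves an area of order~$w$.
It may also shorten the systolic loops through the singularities by an
amount of order~$w$.  We repair this loss by inflating the metric in
the $\varepsilon$-neighborhood of each singularity.  The repair costs
an area of order~$\varepsilon w$, so for small~$\varepsilon$ the
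systolic area goes down.  It follows that~$N(M)$ is at most the number
of crossings among systolic loops avoiding the singularities; see
Sections~\ref{sec:regular}--\ref{sec:decomp}.

\subsection{Counting crossings}

The source of the saving in Theorem~\ref{theo:cross} is the fact that
two points are joined by at most~$4g$ homotopy classes of paths
shorter than the systole.  We deduce in Section~\ref{sec:paths} that
only~$O(g)$ systolic loops can run from a very short arc to another
arc nearby.  Working at the smallest scale where crossings accumulate,
we then show that~$m$ short systolic arcs have $O(g^{1/2}m^{3/2})$
crossings.  A separator theorem reduces the problem to clusters
of~$O(g^2)$ crossings, where this estimate is efficient; see
Section~\ref{sec:cross}.  The lower bound is proved independently in
Section~\ref{sec:lower}.

\medskip

Throughout, surfaces are closed, orientable and of genus~$g\geq2$, and
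we scale~$M$ so that $\sys(M)=1$.  Loops are taken up to
parametrization and orientation.  Homotopies of loops are free, while
homotopies of paths fix the endpoints.

\section{Regular systolic loops}
\label{sec:regular}

We begin with a well-known lemma.  Its last assertion is a special
case of a result of~\cite{MRT}.

\begin{lemma}
\label{lem:once}
On a smooth Riemannian surface of genus~$g$, systolic loops are
simple, and two distinct ones meet at most once, transversely.  At
most~$2g+1$ of them pass through a given point.
\end{lemma}

\begin{proof}
A loop with a double point splits into two shorter loops, which cannot
both be contractible unless the loop is.  Distinct closed geodesics
are transverse.  Suppose that two systolic loops~$\alpha$ and~$\beta$
share two points.  These points cut them into four arcs, and we may
assume that the shortest one lies in~$\beta$.  Together with one of
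the two arcs of~$\alpha$, it forms a noncontractible loop of length at
most~$1$ with a corner.  Rounding the corner gives a contradiction.

Hence the mod~$2$ intersection matrix of~$k$ systolic loops through a
point has zeros on the diagonal and ones elsewhere.  Its rank is at
least~$k-1$ and at most $\dim H_1(M;\Z/2)=2g$.
\end{proof}

The universal cover~$\widetilde M$ of a surface~$M\in\Hg$ is a proper
CAT$(0)$ space.  We will use the following standard consequences; see
\cite[Chapters~II.1, II.2 and~II.6]{BH}.
\begin{enumerate}
\item[(H1)]
Two points of~$\widetilde M$ are joined by a unique geodesic.
\item[(H2)]
A closed geodesic of~$M$ has least length in its homotopy class.  Two
distinct homotopic closed geodesics have lifts which bound a flat
strip.
\item[(H3)]
Only finitely many homotopy classes contain a loop of length less than
a given number.
\end{enumerate}

The next proof is the perturbation argument outlined in
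\cite[\S2.1]{KS}.

\begin{proposition}
\label{prop:flat}
Every local minimum~$M\in\Hg$ is piecewise flat.
\end{proposition}

\begin{proof}
Suppose that the curvature is negative on a nonempty open subset~$O$
of the smooth part of~$M$.  By~(H2), a systolic loop meeting~$O$ is
the only one in its homotopy class.  By~(H3), there are finitely many
such loops.  Hence some closed disk~$D\subseteq O$ misses every
systolic loop.

Multiply the metric by~$e^{-2t\psi}$, where $\psi\geq0$ is a nonzero
smooth function supported in~$D$.  For small~$t>0$ the curvature
on~$D$ is still negative, and the area has decreased.  The systolic
loops of~$M$ are still closed geodesics of length~$1$, so they are
shortest in their classes.  By~(H3), the loops in all other nontrivial
classes are longer than~$1$ when~$t$ is small.  Thus~$\sigma$ has
decreased, a contradiction.
\end{proof}

\begin{definition}
Let~$M\in\Hg$ be piecewise flat.  A loop is \emph{regular} if it
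contains no singularity.  A \emph{core system} of~$M$ is a
family~$\Gamma$ obtained by choosing one regular systolic loop in each
homotopy class which contains one.  We write~$\bigcup\Gamma$ for the
union of these loops.  A \emph{saddle connection} is a geodesic arc
whose endpoints are singularities, possibly equal, and whose interior
contains no singularity.
\end{definition}

A core system is finite by~(H3), and could a priori be empty.
By~(H1), there are finitely many saddle connections of length less
than a given number.

\begin{lemma}
\label{lem:smooth}
Let~$\Gamma$ be a core system of a piecewise flat surface $M\in\Hg$.
There is a smooth Riemannian metric on~$M$ for which the loops
of~$\Gamma$ are systolic.
\end{lemma}

\begin{proof}
Near a singularity the metric is $|z|^{2\beta}|dz|^2$ with $\beta>0$.
Replace it by $(|z|^2+\psi(z))^\beta|dz|^2$, where $\psi\geq0$ is
smooth, positive at~$0$, and supported in a small disk disjoint
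from~$\bigcup\Gamma$.  No length decreases, and the loops of~$\Gamma$
keep length~$1$.
\end{proof}

\section{Excision and inflation}
\label{sec:moves}

We describe two ways of modifying a piecewise flat surface.  The total
angle at a singularity~$p$ is denoted by~$\theta_p$.  A closed ball
centered at~$p$ is \emph{conical} if it is a copy of the ball of the
same radius about the apex of the Euclidean cone of angle~$\theta_p$.

\subsection{Excising a diamond}

The first move is the excision of a diamond kite, due to Katz and
Sabourau \cite[\S6]{KS}.  We need its bilipschitz distortion to be
linear in the width, so we include the proof.

\begin{lemma}
\label{lem:diamond}
Let~$M\in\Hg$ be piecewise flat with singular set~$P$.  Let~$e$ be a
saddle connection of length~$\ell$ with embedded interior, and let~$O$
be an open neighborhood of~$e$.  There are constants
$A,\varepsilon_0>0$ such that, for all small~$w>0$, there exist a
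piecewise flat surface $M_w\in\Hg$ and a $(1+Aw)$-bilipschitz
homeomorphism $f_w\colon M\to M_w$ with the following properties.
\begin{enumerate}
\item
The map~$f_w$ is a local isometry outside a compact subset of~$O$.
\item
$\area(M_w)=\area(M)-\ell w$.
\item
For~$p\in P$, the total angle at~$f_w(p)$ is at most~$\theta_p$, and
tends to~$\theta_p$ as~$w\to0$.
\item
The closed balls of radius~$\varepsilon_0$ about the points
of~$f_w(P)$ are conical and pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify~$e$ with $[-\frac\ell2,\frac\ell2]\times\{0\}\subseteq\R^2$.
Put $\psi(x)=1-2|x|/\ell$, and consider the diamonds
\[
K_w=\{(x,y) : |x|\leq\ell/2,\ |y|\leq w\,\psi(x)\}.
\]
Fix~$h>0$ so small that~$K_h$ is realized as a flat diamond in~$O$,
with no singularities other than the endpoints of~$e$, and embedded
except that these endpoints may coincide.  This is possible because
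the interior of~$e$ is embedded and, if~$e$ is closed, its two ends
leave the singularity in different directions.

For $w<h/2$, remove the interior of~$K_w$ and glue $(x,w\psi(x))$ to
$(x,-w\psi(x))$.  Call the result~$M_w$.  Let
$\alpha=2\arctan(2w/\ell)$.  Each end of~$e$ loses the angle~$\alpha$,
and the points $(0,\pm w)$ give a new singularity of total angle
$2\pi+2\alpha$.  So $M_w\in\Hg$ for small~$w$, and (2) and~(3) hold.

Let~$f_w$ be the identity outside~$K_h$, and on~$K_h$ set
\[
f_w(x,y)=\Bigl(x,\ y\pm w\bigl(\psi(x)-|y|/h\bigr)\Bigr)
\qquad\text{for }\pm y\geq0.
\]
This is a homeomorphism onto~$M_w$.  It is affine on each quarter
of~$K_h$, with linear part $\mathrm{Id}+O(w)$.  This gives the
constant~$A$ and property~(1).

The singular set of~$M_w$ is $f_w(P\cup\{m\})$, where~$m$ is the
midpoint of~$e$.  Let $\delta\in(0,1]$ be a lower bound for the
distances between distinct points of $P\cup\{m\}$.  A closed saddle
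connection is noncontractible by~(H1).  Hence, when $Aw\leq1$, every
saddle connection of~$M_w$ has length at least~$\delta/2$, and~(4)
holds with $\varepsilon_0=\delta/5$.
\end{proof}

\subsection{Inflating the singularities}

The second move spreads a small part of the curvature of a singularity
over a ball of radius~$\varepsilon$.  The gain in length is linear
in~$\varepsilon$, while the cost in area is quadratic.

\begin{lemma}
\label{lem:inflate}
Let~$S\in\Hg$ be piecewise flat, and let~$P$ be a set of singularities
whose closed $\varepsilon$-balls are conical and pairwise disjoint.
Let $0<\eta\leq\frac12$ satisfy $(1-\eta)\theta_p>2\pi$ for
all~$p\in P$.  Then there is a metric $S'\in\Hg$ on the same surface
with the following properties.
\begin{enumerate}
\item
The two metrics agree outside the $\varepsilon$-neighborhood of~$P$,
and no curve is shorter in~$S'$ than in~$S$.
\item
A noncontractible loop passing within distance~$\varepsilon/8$ of~$P$
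in~$S$ is longer in~$S'$ than in~$S$ by at least~$\eta\varepsilon/6$.
\item
$\area(S')\leq\area(S)+\eta\,\varepsilon^2\sum_{p\in P}\theta_p$.
\item
There is a $(1-\eta)^{-1}$-bilipschitz homeomorphism from~$S$ to~$S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth nonincreasing function $\chi\colon[0,1]\to[0,1]$ which
equals~$1$ on $[0,\frac12]$ and vanishes near~$1$.  On the
$\varepsilon$-ball about each~$p\in P$, the metric is
$dr^2+r^2d\vartheta^2$ with $\vartheta\in\R/\theta_p\Z$.  Multiply it
by~$e^{2u}$, where
\[
u(r)=\eta\int_{r/\varepsilon}^1\chi(t)\,\frac{dt}t.
\]
The function $ru'=-\eta\,\chi(r/\varepsilon)$ is nondecreasing, so the
new curvature $-e^{-2u}r^{-1}(ru')'$ is nonpositive.  Near~$p$, the
factor~$e^{2u}$ is a constant multiple of~$r^{-2\eta}$, so the new
metric is a flat cone of angle $(1-\eta)\theta_p>2\pi$.  Hence
$S'\in\Hg$.  Since $u\geq0$, property~(1) holds.

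For $r\leq\varepsilon/4$ we have $e^u\geq1+\eta\log2$.  A loop as
in~(2) has to leave the ball of radius~$\varepsilon/4$, so a part of
it of length at least~$\varepsilon/4$ lies in that ball.  Its length
increases by at least
$\frac14\eta\varepsilon\log2>\frac16\eta\varepsilon$.

Since $e^u\leq(\varepsilon/r)^\eta$, the area of the ball about~$p$
increases by at most
\[
\theta_p\int_0^\varepsilon\bigl((\varepsilon/r)^{2\eta}-1\bigr)\,r\,dr
=\frac{\theta_p\,\eta\,\varepsilon^2}{2(1-\eta)}
\leq\theta_p\,\eta\,\varepsilon^2 .
\]
This proves~(3).

Finally, put $s(r)=\int_0^re^u$, so that the new metric is
$ds^2+(re^u)^2d\vartheta^2$.  We have
$(1-\eta)e^u\leq(re^u)'\leq e^u$, and therefore
$(1-\eta)s\leq re^u\leq s$.  In particular
$1\leq s(\varepsilon)/\varepsilon\leq(1-\eta)^{-1}$.  Send the point
of~$S$ with coordinates $r=\rho$ and~$\vartheta$ to the point of~$S'$
with coordinates $s=\rho\,s(\varepsilon)/\varepsilon$ and~$\vartheta$.
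This map is the identity on the boundary of the ball.  It stretches
the radial and the angular directions by factors between $1-\eta$
and~$(1-\eta)^{-1}$.  Extending it by the identity gives~(4).
\end{proof}

\section{Decomposition along a core system}
\label{sec:decomp}

Let~$\Gamma$ be a core system of a piecewise flat surface~$M\in\Hg$.
A \emph{cell} is a connected component of the preimage of
$M\setminus\bigcup\Gamma$ in~$\widetilde M$.

\begin{lemma}
\label{lem:convex}
Cells are convex.  If some saddle connection is disjoint
from~$\bigcup\Gamma$, then a shortest such saddle connection has
embedded interior.
\end{lemma}

\begin{proof}
A lift of a loop of~$\Gamma$ is a geodesic line without singular
points, which cuts~$\widetilde M$ into two open half-planes.
Geodesics do not branch at nonsingular points.  So, by~(H1), a
geodesic arc not contained in the line meets it at most once, and
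transversely.  Hence the half-planes are convex.  The lines form a
locally finite family, so each cell is an intersection of half-planes
and is convex.

Let~$e$ be a shortest saddle connection disjoint from~$\bigcup\Gamma$,
of length~$\ell$.  If its interior is not embedded, two lifts of~$e$
cross transversely at a nonsingular point~$x$.  They lie in the same
cell.  On each lift choose an endpoint at distance at most~$\ell/2$
from~$x$.  The two chosen points are distinct by~(H1).  Their distance
is less than~$\ell$, since the path joining them through~$x$ has a
corner.  The geodesic between them lies in the cell, and contains a
lift of a saddle connection shorter than~$e$.  This is a
contradiction.
\end{proof}

We now play the two moves of Section~\ref{sec:moves} against each
other.

\begin{proposition}
\label{prop:separate}
Let~$M\in\Hg$ be a local minimum and~$\Gamma$ a core system of~$M$.
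Then every saddle connection of~$M$ meets~$\bigcup\Gamma$.
\end{proposition}

\begin{proof}
Suppose not.  By Lemma~\ref{lem:convex}, there is a saddle
connection~$e$ with embedded interior in $O=M\setminus\bigcup\Gamma$.
Let $P$, $\ell$, $A$, $\varepsilon_0$, $M_w$ and~$f_w$ be as in
Lemma~\ref{lem:diamond}, and put $\Theta=\sum_{p\in P}\theta_p$.  Fix
$\varepsilon\in(0,\varepsilon_0]$ so small that every point
of~$\bigcup\Gamma$ is at distance greater than~$2\varepsilon$
from~$P$, and
\begin{equation}
\label{eq:eps}
6A\,\Theta\,\varepsilon<\ell .
\end{equation}

Consider the noncontractible loops of~$M$ which stay at distance at
least~$\varepsilon/16$ from~$P$ and are not homotopic to a loop
of~$\Gamma$.  There is a number $\lambda>1$ such that they all have
length at least~$\lambda$.  Otherwise the Arzel\`a--Ascoli theorem
would give such a loop of length~$1$.  This would be a regular
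systolic loop whose class is not represented in~$\Gamma$.

The numbers~$\varepsilon$ and~$\lambda$ are now fixed, and we let~$w$
tend to zero.  In particular we assume $Aw\leq1$.  Put
\[
\eta=\frac{6Aw}{\varepsilon}.
\]
For small~$w$, parts (3) and~(4) of Lemma~\ref{lem:diamond} allow us
to apply Lemma~\ref{lem:inflate} to the surface~$M_w$ and the
set~$f_w(P)$.  We obtain surfaces $M'_w\in\Hg$ which converge to~$M$
in the Lipschitz distance.  By~\eqref{eq:eps},
\[
\area(M_w')\leq\area(M)-\ell w+6A\,\Theta\,\varepsilon w<\area(M).
\]
To reach a contradiction, it is enough to show that every
noncontractible loop~$\gamma$ of~$M_w'$ has length at least~$1$.
There are three cases.

\emph{Case 1: $f_w^{-1}(\gamma)$ is homotopic to a
loop~$\alpha\in\Gamma$.}  Neither move changes the metric
near~$\alpha$.  So~$f_w(\alpha)$ is a closed geodesic of length~$1$
in~$M_w'$, and we conclude by~(H2).

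\emph{Case 2: $\gamma$ passes within distance~$\varepsilon/8$
of~$f_w(P)$ in~$M_w$.}  Its length in~$M_w$ is at least
$(1+Aw)^{-1}\geq1-Aw$.  By Lemma~\ref{lem:inflate}(2), its length
in~$M_w'$ is at least $1-Aw+\eta\varepsilon/6=1$.

\emph{Case 3: neither of the above holds.}  Then $f_w^{-1}(\gamma)$
stays at distance at least~$\varepsilon/16$ from~$P$, and so has
length at least~$\lambda$.  The length of~$\gamma$ in~$M_w'$ is at
least $\lambda/(1+Aw)$, which exceeds~$1$ for small~$w$.
\end{proof}

\begin{theorem}
\label{theo:decomp}
Let~$M\in\Hg$ be a local minimum and~$\Gamma$ a core system of~$M$.
Then every component of $M\setminus\bigcup\Gamma$ is an open disk
containing at most one singularity.  The set~$\bigcup\Gamma$ is
connected, and
\begin{equation}
\label{eq:Ncr}
N(M)\leq\cro(\Gamma)+2-2g .
\end{equation}
\end{theorem}

\begin{proof}
A cell contains at most one singular point.  Indeed, by convexity, the
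geodesic between two such points would give a saddle connection
disjoint from~$\bigcup\Gamma$, contrary to
Proposition~\ref{prop:separate}.

Let~$D$ be a component of $M\setminus\bigcup\Gamma$, and
let~$\widetilde D$ be a cell above it.  Suppose that~$D$ contains a
singularity.  A deck transformation preserving~$\widetilde D$ fixes
the unique singular point of~$\widetilde D$, and so is trivial.
Hence~$\widetilde D$ projects homeomorphically onto~$D$, which is
therefore a disk with exactly one singularity.

Suppose now that~$D$ contains no singularity.  Then $D\neq M$, because
$g\geq2$.  The completion of~$D$ is a compact flat orientable surface
with nonempty piecewise geodesic boundary, whose corners have angles
less than~$\pi$.  By the Gauss--Bonnet formula, it is a disk or an
annulus without corners.  In the second case its boundary circles are
homotopic loops of~$\Gamma$.  They are then the two sides of a single
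loop, and~$M$ is a torus, which is excluded.

Since all the complementary components are disks, $\bigcup\Gamma$ is
connected and is not a single simple loop.  We regard it as a graph
whose vertices are the intersection points.  If~$k_x\geq2$ loops pass
through the vertex~$x$, the graph has $\sum_xk_x$ edges.  So the
number of disks is
\[
2-2g+\sum_x(k_x-1)\leq2-2g+\sum_x\binom{k_x}2 .
\]
The last sum equals~$\cro(\Gamma)$ by Lemmas~\ref{lem:once}
and~\ref{lem:smooth}.
\end{proof}

\begin{remark}
Inequality~\eqref{eq:Ncr} gives $N(M)\leq\binom{Q(g)}2+2-2g$, which is
useful in small genus.  For instance, $Q(2)=12$ by~\cite{MRT}, so a
local minimum of genus two has at most~$64$ singularities.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{coro:interior}]
Let~$\Sigma$ be the systolic region, and let~$\Sigma_0$ be the union
of the regular systolic loops.  Each regular systolic loop has a flat
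cylindrical neighborhood foliated by regular systolic loops,
so~$\Sigma_0$ is open.  By Theorem~\ref{theo:decomp}, every
noncontractible loop meets the connected
set~$\bigcup\Gamma\subseteq\Sigma_0$.  So~$\Sigma_0$ is connected.
The set $\Sigma\setminus\Sigma_0$ is covered by the finitely many
saddle connections of length at most~$1$, and so is nowhere dense.
Hence the interior of~$\Sigma$ lies between~$\Sigma_0$ and its
closure, and is connected.
\end{proof}

\section{Paths shorter than the systole}
\label{sec:paths}

From here until the end of the proof of Theorem~\ref{theo:cross}, the
surface~$M$ carries an arbitrary smooth Riemannian metric with
$\sys(M)=1$, and~$\Gamma$ is a family of pairwise nonhomotopic
systolic loops.  Such a family is finite by compactness.

\begin{lemma}
\label{lem:paths}
For any $x,y\in M$, at most~$4g$ homotopy classes of paths from~$x$
to~$y$ contain a path of length less than~$1$.
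\end{lemma}

\begin{proof}
If $x=y$ there is only the trivial class, so assume $x\neq y$.  Let
$c_1,\dots,c_k$ be shortest representatives of distinct such classes,
with $k\geq2$.  They are geodesics.  They are also simple, since a
subloop would be contractible and could be deleted.

Suppose that~$c_i$ and~$c_j$, with $i\neq j$, share an interior
point~$z$.  Their total length is less than~$2$.  After exchanging~$x$
and~$y$ if necessary, their two subarcs from~$x$ to~$z$ have total
length less than~$1$.  These subarcs are then homotopic, and they have
equal lengths by minimality.  Following~$c_j$ up to~$z$ and~$c_i$
afterwards gives a shortest path in the class of~$c_i$.  This path is
smooth, so the two geodesics have the same velocity at~$z$.  Hence
$c_i=c_j$, a contradiction.

Thus the~$c_i$ form an embedded bipartite graph with two vertices
and~$k$ edges.  No two edges are homotopic, so every face which is a
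disk has at least four sides.  There are at most~$k/2$ such faces, and
the other faces have nonpositive Euler characteristic.  Therefore
$2-2g\leq2-k+k/2$, that is, $k\leq4g$.
\end{proof}

\begin{definition}
A \emph{segment} is a closed subarc of length at most~$\frac15$,
possibly a single point, of a specified loop of~$\Gamma$.  We say that
this loop \emph{carries} the segment.
\end{definition}

\begin{proposition}
\label{prop:fan}
Let $r>0$, and let~$I$ and~$J$ be segments with $\length(I)\leq r$.
Then at most~$8g$ loops of~$\Gamma$ carry a segment of length at
least~$3r$ with one endpoint in~$I$ and the other in~$J$.
\end{proposition}

\begin{proof}
Let $\alpha\colon\R\to M$ be a periodic unit speed parametrization of
the loop carrying~$J$, with $J=\alpha([0,L])$ and $L\leq\frac15$.  Let
$\beta_1,\dots,\beta_k$ be the loops in question.  The loop~$\beta_i$
carries a segment~$b_i$, of length $\ell_i\geq3r$, from a point
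$x_i\in I$ to a point~$\alpha(t_i)$ with $t_i\in[0,L]$.

For $i\neq j$, the segments $b_i$ and~$b_j$, together with the subarcs
of~$I$ and~$J$ between their endpoints, form a quadrilateral of length
at most~$\frac45$.  This quadrilateral is contractible.  A subarc of a
systolic loop is shortest in its homotopy class, so
\[
|t_i-t_j|\leq\ell_i+\ell_j+r .
\]
In other words, the intervals of center~$t_i$ and radius
$\ell_i+\frac r2$ intersect pairwise.  They therefore have a common
point~$t_0$.  Put $\tau_i=t_0+2r$ if $t_i\geq t_0$, and
$\tau_i=t_0-2r$ otherwise.  Then
\begin{equation}
\label{eq:tau}
|t_i-\tau_i|\leq\max\bigl\{2r,\ \ell_i-\tfrac32r\bigr\}\leq\ell_i-r .
\end{equation}

Let~$x$ be the midpoint of~$I$.  Let~$c_i$ be the path which goes
from~$x$ to~$x_i$ along~$I$, follows~$b_i$, and then follows~$\alpha$
from time~$t_i$ to time~$\tau_i$.  Let~$c_i'$ be the same path
with~$b_i$ replaced by the complementary arc of~$\beta_i$.
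By~\eqref{eq:tau},
\[
\length(c_i')\leq\tfrac r2+(1-\ell_i)+(\ell_i-r)<1 .
\]

Suppose that $i\neq j$ and $\tau_i=\tau_j$.  The paths~$c_i$ and~$c_j$
are homotopic, because the quadrilateral above is contractible.  The
loop formed by~$c_i$ and~$c_i'$ is homotopic to~$\beta_i$, and
likewise for~$j$.  As~$\beta_i$ and~$\beta_j$ are not homotopic,
neither are~$c_i'$ and~$c_j'$.  By Lemma~\ref{lem:paths}, each of the
two values of~$\tau_i$ occurs for at most~$4g$ indices.
\end{proof}

\section{Counting crossings}
\label{sec:cross}

\subsection{Crossings among segments}

\begin{definition}
A \emph{configuration} is a finite graph whose vertices are labeled by
segments, such that
\begin{enumerate}
\item
adjacent segments meet, and are carried by different loops;
\item
for any two loops of~$\Gamma$, at most one edge joins a segment of the
first to a segment of the second.
\end{enumerate}
Each edge puts a \emph{mark} on both of its segments, at their
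intersection point.  Marks are counted with multiplicity, so the
number of marks on a segment is its degree.
\end{definition}

Subgraphs of configurations are configurations, and the neighbors of a
vertex are carried by distinct loops.  The next proof is a double
count in the manner of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST},
carried out at a well-chosen scale.

\begin{proposition}
\label{prop:config}
A configuration with~$m$ vertices has at most $20\,g^{1/2}m^{3/2}$
edges.
\end{proposition}

\begin{proof}
If $m\leq9g$, the trivial bound~$m^2/2$ suffices.  Assume $m>9g$, and
put $s=\lceil\sqrt{gm}\,\rceil$, so that $s>3g>2g+1$.  We will show
that every nonempty subgraph has a vertex of degree at most~$14s$.
Deleting such vertices one at a time then bounds the number of edges
by $14sm\leq20\,g^{1/2}m^{3/2}$.

Suppose that some nonempty subgraph has all its degrees greater
than~$14s$.  From now on, edges and marks refer to this subgraph.
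Among the closed subarcs of its segments which contain at least~$s$ of
the marks of that segment, choose one of least length.  Call it~$I$,
and let~$r$ be its length.  By Lemma~\ref{lem:once}, fewer than~$s$
loops pass through any point, so $r>0$.  By the choice of~$I$, a
half-open subarc of length~$r$ of any segment contains fewer than~$s$
of its marks.

Choose~$s$ marks $x_1,\dots,x_s$ in~$I$, and let $b_1,\dots,b_s$ be
the corresponding neighboring segments.  They are carried by distinct
loops.  Call a mark of~$b_i$ \emph{near} if its distance to~$x_i$
along~$b_i$ is less than~$3r$, and \emph{far} otherwise.  Each~$b_i$
has at most~$6s$ near marks.  If an edge between~$b_i$ and a
vertex~$J$ puts a far mark on~$b_i$, then~$b_i$ contains a segment of
length at least~$3r$ from~$I$ to~$J$.  For a given~$J$, this happens
for at most~$8g$ indices~$i$, by Proposition~\ref{prop:fan}.  Hence
\[
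14s^2<\sum_{i=1}^s\deg(b_i)\leq6s^2+8gm\leq14s^2,
\]
a contradiction.
\end{proof}

\subsection{Cutting into clusters}

The idea of strengthening a density bound for intersection graphs of
curves by means of separators comes from Fox and Pach~\cite{FP}.  We
use the following form of the separator theorem.

\begin{theorem}[Hutchinson--Miller, Lipton--Tarjan]
\label{theo:sep}
There is an absolute constant $c_0\geq1$ with the following property.
Let~$G$ be a graph with~$n$ vertices embedded in the orientable
surface of genus~$g$, and let $R\geq1$.  Then one can delete at most
\[
c_0\Bigl(\sqrt{gn}+\frac n{\sqrt R}\Bigr)
\]
vertices of~$G$ so that every remaining component has at most~$R$
vertices.
\end{theorem}

Indeed, deleting $O(\sqrt{gn})$ vertices makes~$G$ planar;
see~\cite{HM} or~\cite{DV}.  By \cite[Theorem~2]{LT}, for
$0<\delta\leq1$, one can then delete $O(\sqrt{n/\delta})$ further
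vertices so that all components have at most~$\delta n$ vertices.
Take $\delta=R/n$ if $R\leq n$; otherwise there is nothing to prove.

\begin{proof}[Proof of Theorem~\ref{theo:cross}]
Let~$k$ be the number of loops of~$\Gamma$, and put $n=\cro(\Gamma)$.
At most $3g-3$ of the loops are pairwise disjoint.  By Tur\'an's
theorem, $n\geq\frac k2\bigl(\frac k{3g}-1\bigr)$, and therefore
\begin{equation}
\label{eq:turan}
k\leq3g+\sqrt{6gn}.
\end{equation}

Cut each loop into five segments of length~$\frac15$, at points lying
on no other loop.  Near each point lying on three or more loops,
perturb the loops slightly so that only double points remain and each
pair still crosses once.  The perturbed loops have~$n$ crossings, one
for each intersecting pair.  The order of these crossings along each
of the~$5k$ segments refines the order of the true intersection
points.  Let~$G$ be the graph whose vertices are the~$n$ crossings,
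two of them being adjacent if they are consecutive on one of the~$5k$
segments.  The perturbed loops give an embedding of~$G$ in~$M$.

Put $a=(120\,c_0)^2$ and $R=a^3g^2/400$.  Let~$Z$ be the set of
vertices deleted in Theorem~\ref{theo:sep}, so that
\begin{equation}
\label{eq:Z}
|Z|\leq c_0\sqrt{gn}+\frac{20\,c_0\,n}{a^{3/2}g}
=c_0\sqrt{gn}+\frac n{6ag}.
\end{equation}
A \emph{run} is a maximal nonempty sequence of consecutive crossings
on one of the~$5k$ segments which contains no element of~$Z$.  There
are at most $5k+2|Z|$ runs.  Each run lies in one component
of~$G-Z$, and each crossing outside~$Z$ belongs to exactly two runs.
Label each run by the segment of the unperturbed loop between the true
positions of its first and last crossings.

Consider a component of~$G-Z$, with~$n_j$ crossings and~$m_j$ runs.
Taking its runs as vertices and its crossings as edges, we obtain a
configuration, since two loops cross at most once.
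Proposition~\ref{prop:config} gives $n_j\leq20\,g^{1/2}m_j^{3/2}$.  We
also have $n_j\leq R$.  Hence
\[
n_j=n_j^{1/3}\,n_j^{2/3}\leq(400\,gR)^{1/3}\,m_j=a\,g\,m_j .
\]
Summing over the components and using~\eqref{eq:Z}, we get
\begin{align*}
n&\leq|Z|+ag\,(5k+2|Z|)\leq5agk+3ag\,|Z|\\
&\leq5agk+3ac_0\,g^{3/2}\sqrt n+\frac n2 .
\end{align*}
By~\eqref{eq:turan}, it follows that
\[
n\leq30\,a\,g^2+a\,\bigl(10\sqrt6+6c_0\bigr)\,g^{3/2}\sqrt n .
\]
Since~$a$ and~$c_0$ are absolute constants, this gives
$n\leq C\,g^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let~$M\in\Hg$ be a local minimum.  It is piecewise flat by
Proposition~\ref{prop:flat}.  Let~$\Gamma$ be a core system of~$M$.
By Lemma~\ref{lem:smooth}, Theorem~\ref{theo:cross} applies
to~$\Gamma$.  Together with~\eqref{eq:Ncr}, this gives
$N(M)\leq\cro(\Gamma)\leq C\,g^3$.  Finally, every local infimum is
attained by Theorem~\ref{theo:KS}, and every metric attaining it is a
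local minimum.
\end{proof}

\section{A lower bound on the number of singularities}
\label{sec:lower}

We show that a piecewise flat surface with few singularities has large
systolic area.  The argument ends with the classical Moore bound for
graphs of large girth.

\begin{proposition}
\label{prop:moore}
Let~$M\in\Hg$ be piecewise flat with~$N$ singularities.  For every
integer~$k$ with $1\leq k<\frac14\sqrt{g/\sigma(M)}$, we have
\[
g\leq2N\bigl(1+N^{1/k}\bigr).
\]
\end{proposition}

\begin{proof}
Put $r=\sqrt{\sigma(M)/g}$, so that $\area(M)=gr^2$ and $4kr<1$.
Let~$P$ be the singular set, $W_s$ its closed $s$-neighborhood,
and~$V_s$ the closure of $M\setminus W_s$.  Let~$H$ be the image of
$H_1(W_r;\R)$ in $H_1(M;\R)$, and put $b=\dim H$.  We first show that
$b\geq g/2$.

For all but finitely many $s\in(0,r)$, the set of points at
distance~$s$ from~$P$ avoids the vertices of the Voronoi diagram
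of~$P$ and is transverse to its edges.  For such~$s$, the sets~$W_s$
and~$V_s$ are compact surfaces with a common boundary.  The
surface~$V_s$, which may be empty, is flat.  Its boundary consists of
arcs of geodesic curvature~$-1/s$, meeting at corners of interior
angle less than~$\pi$.  Each component~$V$ of~$V_s$ has nonempty
boundary, so the Gauss--Bonnet formula gives
\begin{equation}
\label{eq:genus}
\length(\partial V)\geq2\pi s\,\max\{0,-\chi(V)\}
\geq2\pi s\,\operatorname{genus}(V).
\end{equation}

Let~$H^\perp$ be the orthogonal complement of~$H$ for the intersection
form.  The exact sequence
\[
H_1(V_s;\R)\to H_1(M;\R)\to H_1(M,V_s;\R)\cong H^1(W_s;\R)
\]
shows that~$H^\perp$ lies in the image of $H_1(V_s;\R)$.  The
intersection form has rank at least $2g-2b$ on~$H^\perp$.  So the
genera of the components of~$V_s$ add up to at least $g-b$.
By~\eqref{eq:genus} and the coarea formula,
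\[
gr^2=\area(M)\geq\int_0^r2\pi s\,(g-b)\,ds=\pi r^2(g-b).
\]
Hence $b\geq g/2$.

Let~$G$ be the graph with vertex set~$P$ whose edges are the saddle
connections of length at most~$2r$.  It comes with a map to~$M$.  The
preimage of~$W_r$ in~$\widetilde M$ is a locally finite union of
closed balls of radius~$r$.  When two of these balls meet, the
geodesic between their centers is a chain of lifted edges of~$G$.
Hence every loop of~$W_r$ is homotopic in~$M$ to a closed edge path,
and the image of $H_1(G;\R)$ contains~$H$.

Let~$G'$ consist of a maximal spanning forest of~$G$ and~$b$ further
edges, chosen so that their fundamental cycles are linearly
independent in $H_1(M;\R)$.  Every circuit of~$G'$ is then
noncontractible in~$M$.  It has length at least~$1$, and so has more
than~$2k$ edges.

Put $d=g/(2N)$.  We must show that $d\leq1+N^{1/k}$, and we may assume
$d\geq2$.  The graph~$G'$ has~$N$ vertices and at least~$dN$ edges.
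Repeatedly deleting vertices of degree less than~$d$ therefore leaves
a nonempty subgraph with all degrees at least~$d$.  In this subgraph,
at least $(d-1)^k$ nonbacktracking paths with~$k$ edges start at a
given vertex.  Their endpoints are distinct, since there is no circuit
with at most~$2k$ edges.  Thus $(d-1)^k\leq N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
The surface~$M$ is piecewise flat by Proposition~\ref{prop:flat}.
There is a constant $c_1>0$ such that every genus $g\geq2$ carries a
hyperbolic metric of systole at least $c_1\log g$; see Buser and
Sarnak~\cite{BS}, and also~\cite{KS25}.  Since~$M$ is a global
minimum,
\[
\sigma(M)\leq\frac{4\pi g}{c_1^2\log^2g}.
\]
For large~$g$, we may therefore apply Proposition~\ref{prop:moore}
with some $k\geq c_2\log g$, where $c_2>0$ is absolute.  Either
$N(M)>g$, or $N(M)^{1/k}\leq e^{1/c_2}$ and then
\[
N(M)\geq\frac g{2\,(1+e^{1/c_2})}.
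\]
In the finitely many remaining genera, it suffices to note that
$N(M)\geq1$.
\end{proof}

\end{document}
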